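\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[CAT(0) Actions of Linear Groups via the Jordan Decomposition]
{CAT(0) Actions of Unipotent-Free Linear Groups\\ via the Jordan Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douba showed that any finitely generated group of complex matrices acts on a
complete CAT(0) space so that its unipotent-free subgroups act properly, and
those that are free abelian of finite rank act as lattices of translations on
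thick flats. We give a short proof. Restriction of scalars reduces the
arithmetic to unique factorization in $\Z[t_1,\dots,t_m]$, and the thick flat
of an abelian subgroup is just the minimal set of its semisimple parts. The
boundary at infinity plays no role.
\end{abstract}

\maketitle

\section{Introduction}

A matrix is \emph{unipotent} if all its eigenvalues equal $1$, and a group of
matrices is \emph{unipotent-free} if its only unipotent element is the
identity. Button \cite[Theorem~2.3]{But} proved that finitely generated linear
groups in positive characteristic act properly by semisimple isometries on
complete CAT(0) spaces. This fails in characteristic zero, for instance for the
integral Heisenberg group, and Douba \cite[Theorem~1.1]{Dou} found the following
substitute. The purpose of this note is to give a simpler proof of it.

\begin{theorem}[Douba]\label{main}
For every $n\geq 1$ and every finitely generated $\Gamma<\SL_n(\C)$, there is an
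isometric action of $\Gamma$ on a complete $\mathrm{CAT}(0)$ space $X$ with the
following properties.
\begin{enumerate}[label=(\roman*)]
\item Every unipotent-free subgroup of $\Gamma$ acts properly on $X$.
\item Every unipotent-free subgroup of $\Gamma$ that is free abelian of finite
rank preserves a thick flat in $X$ and acts on it as a lattice of translations.
Consequently, every infinite-order element of a unipotent-free subgroup of
$\Gamma$ is ballistic on $X$.
\item Every diagonalizable element of $\Gamma$ is a semisimple isometry of $X$.
\end{enumerate}
\end{theorem}

The terminology is that of \cite{Dou} and is recalled in Section~\ref{prelim}.
Our space $X$ is the product of one symmetric space and finitely many Euclidean
buildings. It is thus of the same kind as the space used in \cite{Dou}, to which
we refer for the applications to graph manifolds and to distortion.

Most of the work in \cite{Dou} goes into (ii). There, an abelian subgroup $H$ is
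put in block triangular form, and the flat torus theorem is applied to the
action obtained by keeping only diagonal parts in the archimedean factors. The
two actions are shown to have the same attracting fixed points at infinity. A
thick flat for $H$ is then built one dimension at a time, using Duchesne's
splitting theorem for ballistic isometries of $\pi$-visible spaces
\cite[Proposition~6.2]{Duc}.

We observe that the flat torus theorem has already produced the thick flat.
Write $h=h_sh_u$ for the Jordan decomposition of $h\in H$. The minimal set of the
group $\{h_s : h\in H\}$ splits as $Z\times\R^r$. Each $h_u$ centralizes this
group, so it preserves the splitting and translates $\R^r$. As $h_u$ has
translation length zero, that translation is trivial, and (ii) follows. This
argument replaces Duchesne's theorem, Lemmas~3.1--3.5 of \cite{Dou}, and every
use of the visual boundary.

We also shorten the construction of $X$ by first restricting scalars to a purely
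transcendental extension of $\Q$. The necessary valuations can then be written
down by hand. The existence result for valuations of Alperin and Shalen
\cite[Proposition~1.2]{AS}, rings of algebraic integers, and Galois-conjugate
embeddings, all used in \cite{Dou}, are no longer needed.

Several ingredients are taken from earlier work. The use of a product of
buildings to force integrality of characteristic polynomials goes back to
Alperin and Shalen \cite{AS}, and products of buildings and symmetric spaces
appear in \cite{Mat, Dou}. Restriction of scalars is classical, and valuations
given by prime divisors and by degree are used in \cite[Proposition~2.1]{But}.
Our proof of properness (Lemma~\ref{proper}) is Douba's, in a simpler arithmetic
setting; its local step is as in \cite[Theorem~2.3]{But}. The idea of applying
the flat torus theorem to diagonal parts is also Douba's.

\subsection*{Organization}
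Section~\ref{prelim} fixes terminology and states the standard facts we quote.
In Section~\ref{lemmas} we construct $X$ and prove four short lemmas, from which
Theorem~\ref{main} is deduced in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Isometries of complete CAT(0) spaces}
Let $g$ be an isometry of a complete CAT(0) space $X$. Put
\[
|g|_X=\inf_{x\in X}d(x,gx),\qquad \Min(g)=\{x\in X : d(x,gx)=|g|_X\}.
\]
The set $\Min(g)$ is closed and convex. One calls $g$ \emph{semisimple} if
$\Min(g)\neq\emptyset$, \emph{neutral} if $|g|_X=0$, and \emph{ballistic} if
$|g|_X>0$. If $Y\subset X$ is nonempty, closed, convex and $g$-invariant, then
\begin{equation}\label{restrict}
|g|_Y=|g|_X,
\end{equation}
because the nearest-point projection to $Y$ is $1$-Lipschitz and commutes with
$g$ \cite[Proposition~II.6.2]{BH}. Products carry the $\ell^2$ metric. Thus
\begin{equation}\label{product}
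|g_1\times g_2|^2_{X_1\times X_2}=|g_1|_{X_1}^2+|g_2|_{X_2}^2,
\end{equation}
and $g_1\times g_2$ is semisimple if $g_1$ and $g_2$ are.

As in \cite{BH, Dou}, an isometric action of a group $H$ is \emph{proper} if each
point has a neighborhood $U$ with $hU\cap U\neq\emptyset$ for only finitely many
$h\in H$.

\subsection{Thick flats}
A \emph{thick flat} of dimension $r$ in $X$ is a closed convex subset $Y$ with a
given splitting $Y=Z\times\R^r$, where $Z$ is a complete CAT(0) space. A group
$H$ preserving $Y$ \emph{acts on it as a lattice of translations} if each
$h\in H$ acts on $Y$ as the product of a neutral isometry of $Z$ and the
translation of $\R^r$ by a vector $\phi(h)$, where $\phi$ is an isomorphism from
$H$ onto a lattice in $\R^r$.

We need the flat torus theorem in its usual form
\cite[Theorem~II.7.1, parts (1)--(4)]{BH}.

\begin{theorem}\label{flattorus}
Suppose $A\cong\Z^r$ acts properly by semisimple isometries on a complete
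$\mathrm{CAT}(0)$ space $X$. Then $\Min(A):=\bigcap_{a\in A}\Min(a)$ is nonempty
and splits as $Z\times\R^r$. The group $A$ preserves $\Min(A)$, acting trivially
on $Z$ and as a lattice of translations on $\R^r$. Any isometry of $X$
normalizing $A$ preserves $\Min(A)$ and acts on it as the product of an isometry
of $Z$ and an isometry of $\R^r$.
\end{theorem}

\subsection{Symmetric spaces and buildings}
The symmetric space $M=\SL_N(\C)/\mathrm{SU}(N)$ is a complete CAT(0) space on
which $\SL_N(\C)$ acts continuously by isometries. For any ball $W\subset M$, the
set of $g\in\SL_N(\C)$ with $gW\cap W\neq\emptyset$ is relatively compact. The
diagonal subgroup preserves a flat in $M$ and acts on it by translations.

Let $\nu$ be a discrete valuation on a field $K$, not necessarily complete, with
valuation ring $\cO_\nu$. The Bruhat--Tits building $\cB_\nu$ is a Euclidean
simplicial complex whose vertices are the homothety classes of $\cO_\nu$-lattices
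in $K^N$. It is a complete CAT(0) space on which $\SL_N(K)$ acts by simplicial
isometries; see \cite[\S6.9 and \S11.2]{AB}. We use the following facts.
\begin{enumerate}[label=(B\arabic*)]
\item\label{stab} The stabilizer of a vertex in $\SL_N(K)$ is conjugate in
$\GL_N(K)$ to $\SL_N(\cO_\nu)$.
\item\label{star} The open stars $\st(v)$ of the vertices form an open cover of
$\cB_\nu$. If $g\in\SL_N(K)$ and $g\,\st(v)$ meets $\st(v)$, then $gv=v$. Indeed,
$v$ and $gv$ then lie in a common simplex, and $\SL_N(K)$ preserves the types of
vertices.
\item\label{ss} Every element of $\SL_N(K)$ is a semisimple isometry of
$\cB_\nu$. This holds for any cellular isometry of a connected polyhedral complex
with finitely many isometry types of cells \cite{Bri}.
\end{enumerate}

\subsection{The Jordan decomposition}\label{jordan}
``Diagonalizable'' always means diagonalizable over $\C$, and $\chi_g$ denotes
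the characteristic polynomial of $g$. Let $K$ be a subfield of $\C$. Every
$g\in\SL_N(K)$ factors uniquely as $g=g_sg_u=g_ug_s$ with $g_s\in\SL_N(K)$
diagonalizable and $g_u\in\SL_N(K)$ unipotent. Both factors are polynomials in
$g$, and $\chi_{g_s}=\chi_g$. If $g$ and $h$ commute, then $(gh)_s=g_sh_s$. See
\cite[\S4]{Bor}.

\section{Lemmata}\label{lemmas}

We begin by moving $\Gamma$ into a matrix group over a very simple ring.

\begin{lemma}\label{scalars}
Let $\Gamma<\SL_n(\C)$ be finitely generated. There exist algebraically
independent $t_1,\dots,t_m\in\C$ with $m\geq0$, a nonzero
$f\in\Z[t_1,\dots,t_m]$, an integer $N\geq n$, and an injective homomorphism
\[
\iota:\Gamma\to\SL_N\bigl(\Z[t_1,\dots,t_m,1/f]\bigr)
\]
such that $\iota(g)$ is unipotent (resp., diagonalizable) if and only if $g$ is.
\end{lemma}

\begin{proof}
The entries of the elements of $\Gamma$ generate a finitely generated field $E$.
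If $t_1,\dots,t_m$ is a transcendence basis of $E$ over $\Q$, then $E$ is a finite
extension of $K=\Q(t_1,\dots,t_m)$. Choosing a $K$-basis of $E^n$ gives an
injective homomorphism of $K$-algebras
$\iota:\mathrm{Mat}_n(E)\to\mathrm{Mat}_N(K)$, where $N=n[E:K]$. In particular,
$g$ and $\iota(g)$ are annihilated by the same polynomials in $K[T]$.

A matrix over $E$ is unipotent if and only if it is annihilated by a power of
$T-1$. It is diagonalizable if and only if it is annihilated by a polynomial in
$K[T]$ without repeated roots; for ``only if'', take the product of the distinct
minimal polynomials over $K$ of its eigenvalues. So $\iota(g)$ has either
property exactly when $g$ does.

Since $\SL_n(E)$ is generated by unipotent matrices, $\iota$ maps it into
$\SL_N(K)$. Finally, let $f$ be a common denominator for the entries of the images
of a finite generating set of $\Gamma$.
\end{proof}

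For the rest of this section, fix $t_1,\dots,t_m$, $f$ and $N$ as in the lemma,
and put
\[
R=\Z[t_1,\dots,t_m,1/f]\ \subset\ K=\Q(t_1,\dots,t_m)\ \subset\ \C.
\]
Let $\cV$ be the finite set of discrete valuations on $K$ consisting of
\begin{itemize}
\item the $p$-adic valuation for each prime factor $p$ of $f$ in the unique
factorization domain $\Z[t_1,\dots,t_m]$;
\item if $m>0$, the valuation $a/b\mapsto\deg b-\deg a$, where $\deg$ is total
degree.
\end{itemize}
If an element of $R$ has nonnegative valuation at every prime factor of $f$, then
it is a polynomial with integer coefficients. A polynomial of degree at most $0$
is constant. Hence
\begin{equation}\label{integers}
R\cap\bigcap_{\nu\in\cV}\cO_\nu=\Z.
\end{equation}
The whole group $\SL_N(K)$ acts diagonally on the complete CAT(0) space
\begin{equation}\label{space}
X=M\times\prod_{\nu\in\cV}\cB_\nu,
\end{equation}
the action on $M$ coming from the inclusion $K\subset\C$.

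The semisimple part of an element of $\SL_N(R)$ need not have entries in $R$. We
therefore prove properness under a hypothesis on characteristic polynomials
only.

\begin{lemma}\label{proper}
Let $\Lambda<\SL_N(K)$ be unipotent-free, and suppose $\chi_g\in R[T]$ for all
$g\in\Lambda$. Then $\Lambda$ acts properly on $X$.
\end{lemma}

\begin{proof}
Every point of $X$ has a neighborhood $U=W\times\prod_\nu\st(v_\nu)$, where $W$ is
a ball in $M$ and $v_\nu$ is a vertex of $\cB_\nu$. Let $\Lambda_0<\Lambda$ be the
subgroup fixing every $v_\nu$. By \ref{star}, any $g\in\Lambda$ with
$gU\cap U\neq\emptyset$ lies in $\Lambda_0$ and satisfies $gW\cap W\neq\emptyset$.
The last condition confines $g$ to a compact subset of $\SL_N(\C)$, so it is
enough to show that $\Lambda_0$ is discrete in $\SL_N(\C)$.

Let $g\in\Lambda_0$. By \ref{stab}, the coefficients of $\chi_g$ lie in every
$\cO_\nu$, so they are integers by \eqref{integers}. If $g$ is close enough to the
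identity, they differ from the coefficients of $(T-1)^N$ by less than $1$. Then
$\chi_g=(T-1)^N$, so $g$ is unipotent and hence trivial.
\end{proof}

Next we see how each factor of a Jordan decomposition acts on $X$.

\begin{lemma}\label{elements}
Diagonalizable elements of $\SL_N(K)$ are semisimple on $X$, and unipotent
elements are neutral on $X$.
\end{lemma}

\begin{proof}
We may treat each factor of $X$ separately. When dealing with $M$ we may also
conjugate by any element of $\GL_N(\C)$, since a conjugating matrix can be
rescaled to have determinant $1$.

A diagonal matrix acts by a translation on a flat in $M$, so it is semisimple on
$M$ by \eqref{restrict}. Together with \ref{ss}, this proves the first claim.

Let $u\in\SL_N(K)$ be unipotent. Putting $u$ in upper triangular form and
conjugating by $\mathrm{diag}(1,k,\dots,k^{N-1})$ gives conjugates $u_k$ of $u$
that tend to the identity as $k\to\infty$. Thus, for any $x\in M$, we have
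$|u|_M=|u_k|_M\leq d(x,u_kx)\to0$. For $\nu\in\cV$, the relation $(u-1)^N=0$ shows
that the lattice $\sum_{k=0}^{N-1}u^k\cO_\nu^N$ is invariant under $u$ and
$u^{-1}$. So $u$ fixes a vertex of $\cB_\nu$.
\end{proof}

The last lemma is purely geometric and is the key step.

\begin{lemma}\label{thick}
Let a group $G$ act by isometries on a complete $\mathrm{CAT}(0)$ space $X$. Let
$H<G$ be free abelian of rank $r$, and let $h\mapsto h_s$ be an injective
homomorphism $H\to G$ with image $H_s$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $H_s$ acts properly by semisimple isometries;
\item $H$ centralizes $H_s$;
\item $h_s^{-1}h$ is neutral for every $h\in H$.
\end{enumerate}
Then $\Min(H_s)$ is a thick flat of dimension $r$ that is preserved by $H$, and
$H$ acts on it as a lattice of translations.
\end{lemma}

\begin{proof}
By (a) and Theorem~\ref{flattorus}, the closed convex set $Y=\Min(H_s)$ splits as
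$Z\times\R^r$. Each $h_s$ acts trivially on $Z$ and translates $\R^r$ by a vector
$\phi(h)$, where $\phi$ is an isomorphism from $H$ onto a lattice.

Fix $h\in H$ and put $u=h_s^{-1}h$. By (b), $u$ centralizes $H_s$. So by
Theorem~\ref{flattorus}, $u$ preserves $Y$ and acts on it as a product
$u_Z\times u_{\R^r}$. Since $u_{\R^r}$ commutes with the translations by
$\phi(H)$, its linear part fixes a spanning set of $\R^r$. Hence $u_{\R^r}$ is the
translation by some vector $w$. By (c), \eqref{restrict} and \eqref{product},
\[
0=|u|_X^2=|u|_Y^2=|u_Z|_Z^2+\|w\|^2.
\]
Thus $u_Z$ is neutral and $w=0$. Therefore $h=h_su$ acts on $Y$ as the product of
the neutral isometry $u_Z$ and the translation by $\phi(h)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{scalars}, we may replace $\Gamma$ with $\iota(\Gamma)$ and so assume
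that $\Gamma<\SL_N(R)$. Let $X$ be the space \eqref{space}. Then (i) follows from
Lemma~\ref{proper}, and (iii) from Lemma~\ref{elements}.

For (ii), let $H<\Gamma$ be unipotent-free and free abelian of finite rank. Since
$H$ is abelian, taking semisimple parts defines a homomorphism $h\mapsto h_s$ from
$H$ to $G=\SL_N(K)$ (see \S\ref{jordan}). Its kernel consists of unipotent
elements, so it is injective. We check the hypotheses of Lemma~\ref{thick} for its
image $H_s$.
\begin{enumerate}[label=(\alph*)]
\item The elements of $H_s$ are diagonalizable, so they are semisimple on $X$ by
Lemma~\ref{elements}, and $H_s$ is unipotent-free. Since
$\chi_{h_s}=\chi_h\in R[T]$ for all $h\in H$, the action of $H_s$ is proper by
Lemma~\ref{proper}.
\item Each $h_s$ is a polynomial in $h$, so it commutes with $H$.
\item The matrix $h_s^{-1}h=h_u$ is unipotent, so it is neutral by
Lemma~\ref{elements}.
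\end{enumerate}
Hence $H$ preserves the thick flat $Y=\Min(H_s)$ and acts on it as a lattice of
translations.

Finally, let $h$ be an infinite-order element of any unipotent-free subgroup of
$\Gamma$. Applying the above to $H=\langle h\rangle$ and using \eqref{restrict}
and \eqref{product}, we get $|h|_X=|h|_Y=\|\phi(h)\|>0$.
\end{proof}

\end{document}
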